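# Quantum hydrodynamics from area-law thermal pure states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single pure state with area-law entanglement reproduces the dynamics of a local Gibbs ensemble, with an accuracy that is independent of both the system size and the elapsed time. The state is obtained by cooling a product of random vectors, one on each cell of a fixed size. For every operator, its sample-to-sample variance is at most $\eta$ times the thermal variance, and $-\log\eta$ equals the min-entropy of one cell up to boundary and logarithmic terms. The result holds for all finite-range spin chains at any positive temperature, and at high temperature in any dimension. We deduce size-independent error bounds for hydrodynamic averages, Green–Kubo correlators, the entropy production per site and a fluctuation theorem. In one dimension, entanglement of order $\log(1/\epsilon)$ is necessary and sufficient for accuracy $\epsilon$.

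---

*Introduction.*—Microscopic derivations of hydrodynamics usually start from a local Gibbs (LG) ensemble [1], whereas an isolated quantum system may well be in a pure state. Tsutsui, Hongo, Sato and Sagawa [2] connected the two by extending thermal pure quantum states [3] to local equilibrium. Their $\ell$TPQ state reproduces LG averages with an error exponentially small in the fluid-cell volume. From this they obtained the constitutive relation, the second law and a fluctuation theorem.

An $\ell$TPQ state is built from a random vector of the whole Hilbert space, so its entanglement is extensive. The same is true of the states in the general typicality theorems for the Scrooge (GAP) ensemble [4]. Hydrodynamics, however, should not need entanglement between distant fluid cells in the initial state. Removing that entanglement is delicate, because a Heisenberg operator at a late time acts on the entire system.

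Several approaches come close to this question. The random vector can be replaced by a design [5], at a circuit depth that still grows with the system size [6]. Minimally entangled typical thermal states (METTS) [7] and random matrix product states [8] are standard numerical tools, and METTS have served as examples of macroscopic equilibrium [9]. Products of Haar-random blocks were analyzed at infinite temperature, for sums of on-site observables [10]. The difficulty of treating such ensembles at finite temperature is discussed in Ref. [11]. Gibbs states are now known to be exact mixtures of product states at high temperature [12], and of constant-depth states in one dimension [13]. These decompositions fix the ensemble mean. The accompanying thermalization theorem for single samples concerns an infinite-time average, under translation invariance and nondegenerate energy gaps.

In this Letter, we prove typicality for all operators at once, with entanglement and error that both stay bounded as the system grows. We also determine the exact exponent of the error. No derivative expansion, smoothness of the profile or assumption on the dynamics is used. To our knowledge, no such result was previously available for interacting systems at finite temperature. The proofs are in the Supplemental Materials.

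*Cellular $\ell$TPQ state.*—Consider $N$ spins of dimension $q$ on a $d$-dimensional cubic lattice with periodic or open boundaries. Let $c_a(x)$ be bounded local charge densities and $\lambda^a(x)$ their conjugate parameters. The LG state is

$$
\rho=\frac{e^{-K}}{Z},\qquad K=\sum_{x,a}\lambda^a(x)c_a(x)=\sum_X k_X,\qquad \sum_{X\ni x}\|k_X\|\le J .\tag{1}
$$

Each $k_X$ is Hermitian and acts on a set $X$ that fits in a cube of $R^d$ sites. The inverse temperature is included in $J$. We treat two regimes:

- **(I)** $d=1$, with $J$ arbitrary.
- **(II)** $d$ arbitrary, with $J\le J_0$ for a constant $J_0(d,q,R)>0$.

Below, $A$, $C$ and $c$ denote positive constants that depend only on $d,q,R,J$ and on the ranges and bounds of the densities, currents and profiles involved. They never depend on $N$, the cell size or time.

Divide the lattice into boxes $j=1,\dots,n$ with sides between $\ell$ and $2\ell$, and put $V_{\rm cell}=\ell^d$. Cell $j$ has Hilbert-space dimension $D_j$. Let $\mu_j$ be the Haar measure on its unit vectors, or any exact 3-design. For qubits, uniformly random stabilizer states will do [14]. For $\phi=\phi_1\otimes\cdots\otimes\phi_n$ we define the *cellular $\ell$TPQ state* and its weight by

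$$
|\psi_\phi\rangle=\frac{e^{-K/2}|\phi\rangle}{\|e^{-K/2}|\phi\rangle\|},\qquad p(\phi)=\Big(\prod_jD_j\Big)\langle\phi|\rho|\phi\rangle .\tag{2}
$$

The vector $\phi$ is drawn from the probability measure $p\,d\mu$, where $\mu=\prod_j\mu_j$. We write $\mathbb E$ for this average and $\langle O\rangle_\phi=\langle\psi_\phi|O|\psi_\phi\rangle$. Then $\mathbb E\langle O\rangle_\phi={\rm Tr}\rho O$.

The weight is that of METTS [7], for which random block bases have been used numerically [15]. With a single Haar cell, Eq. (2) is the Scrooge ensemble, whose total-variation distance from the ensemble of Ref. [2] is at most $\frac12({\rm Tr}\rho^2)^{1/2}$.

Put $\|O\|_\rho^2={\rm Tr}\rho O^\dagger O$ and ${\rm Var}_\rho O=\|O-{\rm Tr}\rho O\|_\rho^2$. Let $\eta$ be the smallest number such that

$$
\mathbb E\,\big|\langle O\rangle_\phi-{\rm Tr}\rho O\big|^2\le\eta\,{\rm Var}_\rho O\quad\text{for every operator }O .\tag{3}
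$$

The operator need not be local or Hermitian. Let $\rho_j$ be the Gibbs state of the terms of $K$ inside cell $j$. Define $r=\max_j\|\rho_j\|$, so that $S_{\rm cell}=-\log r$ is the smallest min-entropy of a cell.

**Theorem.** In regimes (I) and (II), for every $N$ and $\ell$,

$$
\big|\log\eta+S_{\rm cell}\big|\le C\,(\ell^{d-1}+\log\ell),\qquad S_{\rm cell}\ge e^{-4J-2}\,V_{\rm cell}.\tag{4}
$$

In particular,

$$
\eta\le C e^{-AV_{\rm cell}} .\tag{5}
$$

Moreover, for every $\phi$ and every region $X$, the Rényi-$\frac12$ entanglement entropy of $\psi_\phi$ obeys

$$
S_{1/2}(X)\le C|\partial X|+\tfrac12 n_X\log q .\tag{6}
$$

Here $\partial X$ is the set of sites of $X$ within distance $R$ of its complement, and $n_X$ is the number of sites in cells that meet both $X$ and its complement.

Equation (6) is an area law, and it also bounds the von Neumann entropy. The essential feature of Eq. (5) is the absence of a factor $n$. Adding up the errors of the individual cells would produce such a factor and force $V_{\rm cell}\gtrsim\log N$. We avoid it by charging the error of each cell to a portion of one fixed total variance.

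*Hydrodynamics and the quantum fluctuation theorem.*—We now recover the conclusions of Ref. [2] for the states (2). The thermodynamic functional of a sample is the logarithm of $Z_\phi=(\prod_jD_j)\langle\phi|e^{-K}|\phi\rangle$. It satisfies

$$
\frac1N\,\mathbb E\,|\log Z_\phi-\log Z|\le Ce^{-AV_{\rm cell}}+\frac1N .\tag{7}
$$

Let $U$ be any unitary evolution up to time $t$, and $O(t)=U^\dagger OU$. Since Eq. (3) holds for all operators,

$$
\mathbb E\,\big|\langle O(t)\rangle_\phi-{\rm Tr}\rho\,O(t)\big|^2\le\eta\,{\rm Var}_\rho O(t)\le\eta\,\|O\|^2 .\tag{8}
$$

Thus the densities and currents of one sample follow the LG values at any time and position, with a root-mean-square error $O(\sqrt\eta)$. For smeared fields, the sample-to-sample noise is smaller than the thermal noise by at least the factor $\sqrt\eta$. Any constitutive relation obeyed by the LG averages is inherited with these errors.

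The Green–Kubo formula involves an operator whose norm grows with $N$, yet its error remains bounded. Suppose that $\rho$ is invariant under the evolution. Let $\mathsf J$ be a total current, or any Hermitian sum of bounded local terms, with its mean subtracted. Then $\Phi(t)=\{\mathsf J(t),\mathsf J\}/2N$ obeys

$$
\mathbb E\,\big|\langle\Phi(t)\rangle_\phi-{\rm Tr}\rho\,\Phi(t)\big|^2\le C\eta\qquad\text{for all }t .\tag{9}
$$

The Green–Kubo integral up to time $T$ therefore has an error $O(T\sqrt\eta)$, uniformly in $N$.

For the second law, let $S[\lambda]=K[\lambda]+\log Z[\lambda]$, and let $\lambda_0$ be the initial profile. Define $\Sigma_\phi=\langle U^\dagger S[\lambda_t]U-S[\lambda_0]\rangle_\phi$. The profile $\lambda_t$ is any uniformly bounded one. It may depend on $\phi$, as it does when it is matched to the densities of the sample. Then

$$
\frac1N\,\mathbb E\max(-\Sigma_\phi,0)\le C\sqrt\eta .\tag{10}
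$$

For the fluctuation theorem, fix two deterministic profiles $\lambda_0,\lambda_t$ in regime (I) or (II). Draw $\phi$ and $\phi'$ from their respective ensembles, and let $\eta$ be the larger of the two constants. Following Ref. [2], set

$$
G_F(z)=\langle U^\dagger e^{izS[\lambda_t]}Ue^{-izS[\lambda_0]}\rangle_\phi,\qquad G_B(z)=\langle Ue^{izS[\lambda_0]}U^\dagger e^{-izS[\lambda_t]}\rangle_{\phi'} .
$$

We omit the $\mathsf{PT}$ conjugation of the backward process, which changes neither the means nor the bounds. On the line that is invariant under $z\to i-z$,

$$
\mathbb E\,|G_F(z)-G_B(i-z)|^2\le4\eta\qquad({\rm Im}\,z=\tfrac12).\tag{11}
$$

The proof in Ref. [2] assumes that the variances of these exponential operators are not exponentially large. Equation (11) needs no such assumption.

*Application to spin chain.*—Regime (I) contains the nonintegrable spin-$\frac12$ ring simulated in Ref. [2], for all couplings, all lengths and all bounded profiles $\beta(x)$. It also contains every other finite-range chain. In this regime the entanglement cost of typicality can be determined up to constants.

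Fix $0<\epsilon\le\frac12$ and $N\ge C\log(1/\epsilon)$. Say that a random pure state has *accuracy* $\epsilon$ if $\mathbb E|\langle O\rangle-{\rm Tr}\rho O|^2\le\epsilon^2\|O\|^2$ for all $O$. By Eqs. (5) and (6), cells of length $\ell=O(\log(1/\epsilon))$ achieve this accuracy, with

$$
S_{1/2}(X)\le C\log(1/\epsilon)\quad\text{for every sample and every interval }X .\tag{12}
$$

Conversely, *any* random pure state with accuracy $\epsilon$ has Rényi-2 entanglement entropy

$$
\mathbb E\,S_2(X)\ge c\log(1/\epsilon)-C\tag{13}
$$

on every interval of length $\lfloor\log(1/\epsilon)/\log q\rfloor$. Since $S_{1/2}\ge S_1\ge S_2$, the optimal entanglement is $\Theta(\log(1/\epsilon))$ in all three measures, independently of the length of the chain.

The weight in Eq. (2) can be sampled by the METTS iteration, in which $\phi'$ is the outcome of measuring each cell of $\psi_\phi$ with $\mu_j$. The nontrivial spectrum of this Markov chain lies in $[0,\eta]$.

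*Concluding remarks.*—The pure-state formulation of hydrodynamics requires entanglement only on the scale of a cell, and the min-entropy of that cell sets its accuracy.

Some restriction like (I) or (II) is unavoidable. For the two-dimensional Ising ferromagnet below its critical temperature, $\eta\to1$ as $N\to\infty$ at any fixed $\ell$. The Proposition in the Supplemental Materials isolates two static properties that suffice in any phase.

Our results have the following limitations. They transfer LG dynamics to pure states, but do not prove that the LG ensemble of a given model obeys Fourier's law. The bounds are in mean square, so rare space-time points of one sample may deviate. Equation (11) bounds an absolute error and is informative only when the generating functions exceed $\sqrt\eta$. Finally, the constants are not optimized, and the local dimension must be finite.

---

## Supplemental Materials

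### I. Proof of equivalence at fixed cell size

Write $\Pi_j=D_j|\phi_j\rangle\langle\phi_j|$ and $\Pi=\bigotimes_j\Pi_j$, so that $\int\Pi_j\,d\mu_j=1$ and $p={\rm Tr}\rho\Pi$. An integral without a specified measure is taken over the relevant $\mu_j$. The 3-design property means that, for $k\le3$,

$$
\int\Pi_j^{\otimes k}=\frac{D_j^k}{D_j(D_j+1)\cdots(D_j+k-1)}\sum_{\pi\in S_k}\pi ,\tag{S1}
$$

where $\pi$ permutes the tensor factors. For a region $X$, define

$$
\Delta_X(O)=\min\{\|O-Y\|_\rho:\ Y\text{ acts trivially on }X\}.
$$

We write $\Delta_j$ when $X$ is cell $j$, and $\Delta_x$ when it is a single site.

**Proposition.** Let $\rho$ be any full-rank state, with samples $\psi_\phi\propto\rho^{1/2}\phi$ weighted by $p$. Assume the following.

- **(A)** For each $j$ there are full-rank states $\rho_j$ on cell $j$ and $\omega_j$ on its complement such that $m_j\,\rho_j\otimes\omega_j\le\rho\le M_j\,\rho_j\otimes\omega_j$, with $M_j/m_j\le\kappa$.
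- **(B)** For some $\Gamma\ge1$ and all $O$, ${\rm Var}_\rho O\le\Gamma\sum_j\Delta_j(O)^2$.

Then, with $r=\max_j\|\rho_j\|$,

$$
\frac{2\,r(1-r)}{27\,\kappa^2}\le\eta\le10\,\Gamma\kappa\,r .\tag{S2}
$$

For a single cell, both assumptions hold for every full-rank $\rho$, with $\kappa=\Gamma=1$.

#### A. Duality

For a complex function $g(\phi)$, define the operator $\hat g=\int g\,\Pi$. Then ${\rm Tr}\rho\hat g=\mathbb Eg$ and

$$
\mathbb E\big[g\,\langle O\rangle_\phi\big]={\rm Tr}\big(O\rho^{1/2}\,\hat g\rho^{1/2}\big).\tag{S3}
$$

We have $\|O\|_\rho=\|O\rho^{1/2}\|_2$, and $O\rho^{1/2}$ ranges over all matrices. Maximize the modulus of Eq. (S3) over $\|O\|_\rho\le1$ and over centered $g$ with $\mathbb E|g|^2\le1$. Comparing the two orders of maximization gives

$$
\eta=\sup_{\mathbb Eg=0}\frac{\|\hat g\|_\rho^2}{\mathbb E|g|^2}.\tag{S4}
$$

Thus $\eta$ is a squared maximal correlation in the sense of Ref. [16]. The inequality $|\langle O\rangle_\phi|^2\le\langle O^\dagger O\rangle_\phi$ shows that $\eta\le1$.

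#### B. One cell

**Lemma 1.** Let $\tau$ be a full-rank state on one cell of dimension $D$, and let $p={\rm Tr}\,\tau\Pi$. If $\int gp=0$, then $\|\hat g\|_\tau^2\le5\|\tau\|\int|g|^2p$.

*Proof.* Put $O=\hat g$ and $T=O\tau O^\dagger$. Then ${\rm Tr}\,O\tau=0$ and ${\rm Tr}\,T=\|O\|_\tau^2$. Define $b={\rm Tr}(O\tau\Pi)$ and $a={\rm Tr}(T\Pi)$. The Cauchy–Schwarz inequality gives $|b|^2\le ap$ and

$$
\|O\|_\tau^4=\Big|\int g\,b^*\Big|^2\le\int|g|^2p\;\int\frac{|b|^2}{p}.
$$

The identity $1/p=2-p+(1-p)^2/p$ yields

$$
|b|^2/p\le2|b|^2+a(1-p)^2 .
$$

Set $\tau_0=\tau-1/D$. This operator is traceless, and both ${\rm Tr}\,\tau_0^2$ and $\|\tau_0\|^2$ are at most $\|\tau\|$. Since $p-1={\rm Tr}\,\tau_0\Pi$, Eq. (S1) gives

$$
\int|b|^2\le{\rm Tr}\,O\tau^2O^\dagger\le\|\tau\|\,{\rm Tr}\,T,
$$

$$
\int a(1-p)^2\le{\rm Tr}\,T\;{\rm Tr}\,\tau_0^2+2\,{\rm Tr}\,T\tau_0^2\le3\|\tau\|\,{\rm Tr}\,T .
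$$

Hence $\int|b|^2/p\le5\|\tau\|\,\|O\|_\tau^2$, and the claim follows. $\square$

This is a form of the known typicality of the Scrooge ensemble [4]. The next step extends it to arbitrarily many correlated cells.

#### C. Proof of the upper bound in Eq. (S2)

Put $\varepsilon=5\kappa r$. If $\varepsilon>\frac12$, the bound follows from $\eta\le1$, so assume $\varepsilon\le\frac12$.

We convert $g$ into $\hat g$ one cell at a time. A *level-$j$ function* $B$ depends on $\phi_{j+1},\dots,\phi_n$ and takes values in the operators on cells $1,\dots,j$. Its norm is defined by

$$
\|B\|_j^2=\int{\rm Tr}\big[\rho\,(B^\dagger B\otimes\Pi_{>j})\big],\qquad\Pi_{>j}=\Pi_{j+1}\otimes\cdots\otimes\Pi_n .
$$

At level $0$ this is $\mathbb E|B|^2$, and at level $n$ it is $\|B\|_\rho^2$.

The map $Q_jB=\int B\otimes\Pi_j\,d\mu_j$ takes level $j-1$ to level $j$. Because $B$ commutes with $\Pi_j$, expanding the product below shows that

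$$
\begin{aligned}
L_j(B)&:=\|B\|_{j-1}^2-\|Q_jB\|_j^2\\
&=\int{\rm Tr}\Big[\rho\,\big\{(B-Q_jB)^\dagger\,\Pi_j\,(B-Q_jB)\big\}\otimes\Pi_{>j}\Big]\ge0 .
\end{aligned}\tag{S5}
$$

In particular, each $Q_j$ is a contraction.

Let $B^0=\int B\,{\rm Tr}(\rho_j\Pi_j)\,d\mu_j$ and $B'=B-B^0$. Since $B^0$ does not depend on $\phi_j$, we have $Q_jB^0=B^0\otimes1$. Equation (S5) then gives $L_j(B')=L_j(B)$. We claim that

$$
\|Q_jB'\|_j^2\le\varepsilon\,\|B'\|_{j-1}^2 .\tag{S6}
$$

To see this, first replace $\rho$ by $\rho_j\otimes\omega_j$ in both norms, and fix $\phi_{j+1},\dots,\phi_n$. Let $\omega={\rm Tr}_{>j}(\omega_j\Pi_{>j})$, which is a positive operator on the cells before $j$. The matrix elements $g_{ab}(\phi_j)=(B'\omega^{1/2})_{ab}$ satisfy $\int g_{ab}{\rm Tr}(\rho_j\Pi_j)=0$. The two squared norms become

$$
\sum_{a,b}\|\hat g_{ab}\|_{\rho_j}^2\qquad\text{and}\qquad\sum_{a,b}\int|g_{ab}|^2\,{\rm Tr}(\rho_j\Pi_j).
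$$

By Lemma 1, the first is at most $5r$ times the second. Now integrate over the fixed variables. Both norms are expectations of positive operators, so by (A) restoring $\rho$ costs at most the factor $M_j/m_j\le\kappa$. This proves Eq. (S6).

It follows that $L_j(B)\ge(\varepsilon^{-1}-1)\|Q_jB'\|_j^2$, and therefore

$$
\|Q_jB-B^0\otimes1\|_j^2\le2\varepsilon\,L_j(B).\tag{S7}
$$

Take a centered function $g$. Set $g_0=g$ and $g_j=Q_jg_{j-1}$, so that $g_n=\hat g$. The operator

$$
Y_j=Q_n\cdots Q_{j+1}\big(g_{j-1}^0\otimes1\big)
$$

acts trivially on cell $j$. Since the maps $Q_k$ are contractions, Eq. (S7) gives

$$
\Delta_j(\hat g)^2\le\|\hat g-Y_j\|_\rho^2\le2\varepsilon\,\big(\|g_{j-1}\|_{j-1}^2-\|g_j\|_j^2\big).
$$

The sum over $j$ telescopes:

$$
\sum_j\Delta_j(\hat g)^2\le2\varepsilon\,\mathbb E|g|^2 .
$$

Finally, ${\rm Tr}\rho\hat g=0$, so (B) gives $\|\hat g\|_\rho^2\le2\Gamma\varepsilon\,\mathbb E|g|^2$. Equation (S4) completes the proof. $\square$

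#### D. Proof of the lower bound in Eq. (S2)

Choose $j$ with $\|\rho_j\|=r$, and a unit eigenvector $v$ of $\rho_j$ with eigenvalue $r$. Set $O=|v\rangle\langle v|$, $\tilde O=O-{\rm Tr}\rho O$ and $g={\rm Tr}(O\Pi_j)$. Equation (S1) and (A) give

$$
\hat g=\frac{D_j}{D_j+1}(1+O),\qquad\mathbb Eg^2\le6M_j,\qquad{\rm Var}_\rho O\le M_j\,r(1-r).
$$

The square root is operator monotone, so ${\rm Tr}(\rho^{1/2}\tilde O\rho^{1/2}\tilde O)$ is monotone in $\rho$. Since $\tilde O$ commutes with $\rho_j$, Eq. (S3) yields

$$
\mathbb E\big[g\langle\tilde O\rangle_\phi\big]\ge\tfrac23\,{\rm Tr}\big(\rho^{1/2}\tilde O\rho^{1/2}\tilde O\big)\ge\tfrac23\,m_j\,{\rm Tr}\rho_j\tilde O^2\ge\tfrac23\,m_j\,r(1-r).
$$

By Cauchy–Schwarz, $\mathbb E\langle\tilde O\rangle_\phi^2\ge\frac49m_j^2r^2(1-r)^2/(6M_j)$. Dividing by ${\rm Var}_\rho O$ proves the claim. $\square$

### II. Verification for local Gibbs states

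#### A. Imaginary-time bounds and assumption (A)

Expand operators as $O=\sum_Po_PP$ in tensor products $P$ of single-site clock-and-shift unitaries, and put $\|O\|_w=\sum_P|o_P|$. This norm is submultiplicative. For $O$ supported on $X$, it satisfies $\|O\|\le\|O\|_w\le q^{|X|}\|O\|$. Let $\nu=R^d$ and $J'=q^\nu J$.

The next estimate is of a standard type going back to Araki [17]. We prove it in the norm that we need.

**Lemma 2.** Let $K_0$ be any partial sum of the terms of $K$, let $k$ be one term of $K$, and let $|s|\le\frac12$. In regimes (I) and (II), $\|e^{sK_0}ke^{-sK_0}\|_w\le C\|k\|_w$.

*Proof.* Expand in nested commutators.

In regime (II), the $i$th commutator acts on operators supported on at most $i\nu$ sites, and it costs a factor $2J'i\nu$. The term of order $m$ in the series thus has norm at most $(\nu J')^m\|k\|_w$. It is supported within distance $mR$ of the support of $k$. We choose $J_0$ so that $\nu J'\le e^{-R}/2$.

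In regime (I), keep track of an arc that contains the support, initially of length $R$. Commutators with terms inside the arc cost at most $2J'$ times its length. The other contributing terms touch one of the $2R$ sites nearest to its ends. They cost at most $4J'R$ and lengthen the arc by at most $R$. If $h$ of the $m$ steps lengthen the arc, its length stays at most $(h+1)R$. The series is therefore bounded by $\|k\|_w$ times

$$
\sum_{m}\frac{|s|^m}{m!}\sum_{h\le m}\binom mh(4J'R)^h\big(2J'R(h+1)\big)^{m-h}\le\sum_h\frac{(2J'R)^h}{h!}\,e^{J'R(h+1)}<\infty .\qquad\square
$$

For a splitting $K=K_0+W$, define $F(s)=e^{sK_0}e^{-sK}$. It solves

$$
F'(s)=-e^{sK_0}We^{-sK_0}F(s),\qquad F(0)=1.\tag{S8}
$$

Let $W$ consist of the terms that couple a region $X$ to its complement, and put $F=F(\frac12)$. Lemma 2 and Grönwall's inequality give

$$
\|F\|_w,\ \|F^{-1}\|_w\le e^{C|\partial X|},\qquad e^{-K}=e^{-K_0/2}FF^\dagger e^{-K_0/2}.\tag{S9}
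$$

The operator $e^{-K_0}$ factorizes between $X$ and its complement. Taking $X$ to be a cell proves (A), with $\kappa\le e^{C\ell^{d-1}}$.

#### B. Assumption (B)

Let $P_x$ be the Hilbert–Schmidt orthogonal projection onto

$$
\mathcal W_x=\{Y\rho^{1/2}:\ Y\text{ acts trivially on }x\}.
$$

The operator $\mathbf H=\sum_x(1-P_x)$ has kernel $\mathbb C\rho^{1/2}$. A gap $\gamma$ above this kernel is equivalent to

$$
\gamma\,{\rm Var}_\rho O\le\sum_x\Delta_x(O)^2\quad\text{for all }O.\tag{S10}
$$

We may take $\gamma\le1$. Since $\Delta_x\le\Delta_j$ for $x$ in cell $j$, Eq. (S10) implies (B) with $\Gamma=(2\ell)^d/\gamma$.

**Regime (I).** The operator $\mathbf H$ is the canonical purified Hamiltonian of Lucia, Pérez-García and Pérez-Hernández. We use their Theorem 38 [18]. It states that, for the Gibbs state of any interaction of finite range and bounded strength on the ring $\mathbb Z_N$, the gap of $\mathbf H$ is at least a positive constant depending only on the local dimension, range and strength. The interaction need not be commuting or translation invariant, so open chains are included.

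**Regime (II).** We prove Eq. (S10) with $\gamma=\frac12$ by the usual method of squaring a sum of projections [19]. High-temperature gaps of related Gibbs samplers were proved in Ref. [20]. In this proof, $C$ is also independent of $J$.

Take $W$ in Eq. (S8) to be the sum of the terms that touch $x$, and write $F_x=F(\frac12)$. Then $K_0$ acts trivially on $x$, and $\mathcal W_x=\{YF_x\}$ with $Y$ trivial on $x$. Let $\mathcal T_x$ be the normalized partial trace over $x$, tensored with the identity. The orthogonality condition gives

$$
P_x(O)=\mathcal T_x(OF_x^\dagger)\,\big[\mathcal T_x(F_xF_x^\dagger)\big]^{-1}F_x .\tag{S11}
$$

Modify $\|\cdot\|_w$ by giving each string $P$ the weight $e^{u}$, where $u$ is the largest distance from $x$ to its support. The modified norm is still submultiplicative. In it, the proof of Lemma 2 and Eq. (S8) bound $F_x-1$ by $CJ$. Hence $\|F_x-1\|\le CJ$, and dropping the strings that leave the ball of radius $u$ around $x$ changes $F_x$ by at most $CJe^{-u}$.

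The right-hand side of Eq. (S11) is Lipschitz in $F_x$ near the identity. Thus $\|P_x-\mathcal T_x\|\le CJ$, and $P_x$ is within $CJe^{-u}$ of a map that acts only on that ball. Maps on disjoint balls commute, so

$$
\|[P_x,P_y]\|\le CJe^{-|x-y|/2}\qquad(x\ne y).
$$

By Jordan's lemma, $P_x$ and $P_y$ decompose jointly into blocks of dimension one or two. On a two-dimensional block with angle $\theta\in(0,\pi/2)$, the sum $P_x+P_y$ has eigenvalues $1\pm\cos\theta$, and the commutator has norm $\sin\theta\cos\theta$.

The eigenvalue $2$ of $P_x+P_y$ has multiplicity $\dim(\mathcal W_x\cap\mathcal W_y)=q^{2(N-2)}$. The same is true of $\mathcal T_x+\mathcal T_y$, whose other eigenvalues are at most $1$. Weyl's inequality therefore gives $\cos\theta\le CJ\le\frac12$ for small $J_0$. Consequently,

$$
\cos\theta\le c_{xy}:=2\|[P_x,P_y]\| .
$$

Put $h_x=1-P_x$. The nonzero eigenvalues of $h_x+h_y$ are at least $1-c_{xy}$, which means that $\{h_x,h_y\}\ge-c_{xy}(h_x+h_y)$. Summing over pairs gives

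$$
\mathbf H^2\ge\Big(1-\max_x\sum_{y\ne x}c_{xy}\Big)\mathbf H\ge(1-CJ)\,\mathbf H\ge\tfrac12\mathbf H
$$

for small $J_0$. $\square$

#### C. Proof of Eqs. (4) and (5)

Let $K_X$ be the sum of the terms inside $X$, with Gibbs state $\rho^X$, ground state $\Omega$ and lowest eigenvalue $E_0$. Obtain a state $\omega$ from $\Omega$ by replacing each spin, independently with probability $u$, by the maximally mixed state.

The energy rises by at most $2uJ|X|$. The minimal output entropy of depolarizing channels is additive [21], so

$$
S(\omega)\ge|X|\,\frac{u(q-1)}{q}\log\frac qu\ge|X|\,\frac u2\log\frac1u .
$$

With $u=e^{-4J-2}$, the Gibbs variational principle gives

$$
-\log\|\rho^X\|=E_0+\log{\rm Tr}\,e^{-K_X}\ge S(\omega)-({\rm Tr}\,\omega K_X-E_0)\ge e^{-4J-2}|X| .\tag{S12}
$$

This is the second part of Eq. (4), and it also gives $1-r\ge c$. The first part follows from Eq. (S2) with $\kappa\le e^{C\ell^{d-1}}$ and $\Gamma\le C\ell^d$. Together they imply Eq. (5), as well as $\kappa r\le Ce^{-AV_{\rm cell}}$. $\square$

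#### D. Proof of Eqs. (6), (12) and (13)

Let $\|\cdot\|_*$ be the sum of the Schmidt coefficients across $X$. It is a norm, it is invariant under product unitaries, and $S_{1/2}=2\log\|\psi_\phi\|_*$.

In the notation of Eq. (S9), $\psi_\phi\propto F^\dagger\chi$, where $\chi$ is the normalization of $e^{-K_0/2}\phi$. The vector $\chi$ has the same Schmidt rank as $\phi$, which is at most $q^{n_X/2}$. Hence

$$
\|\psi_\phi\|_*\le\|F\|_w\,\|F^{-1}\|\,q^{n_X/4},
$$

which proves Eq. (6). An interval has $n_X\le4\ell$, and Eq. (12) follows.

For Eq. (13), let $\psi_X$ and $\rho_X$ be the reduced states on $X$. Expanding in the $q^{2|X|}$ strings on $X$ gives

$$
\mathbb E\|\psi_X-\rho_X\|_2^2\le q^{|X|}\epsilon^2\le\epsilon .
$$

Equations (S9) and (S12) give ${\rm Tr}\rho_X^2\le\|\rho_X\|\le Ce^{-c|X|}$. Thus $\mathbb E\,{\rm Tr}\,\psi_X^2\le Ce^{-c|X|}+2\epsilon$. Jensen's inequality for $S_2=-\log{\rm Tr}\,\psi_X^2$ completes the proof. $\square$

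### III. Proofs of the hydrodynamic statements

#### A. Proof of Eq. (7)

We have $Z_\phi=Zp$. Given $\phi_1,\dots,\phi_{j-1}$, the vector $\phi_j$ has density ${\rm Tr}\,\tau\Pi_j$, where $\tau$ is the conditional state of cell $j$. Assumption (A) gives $\tau\le\kappa\rho_j$.

The relative entropy of this density with respect to $\mu_j$ is at most

$$
\int({\rm Tr}\,\tau\Pi_j-1)^2\le{\rm Tr}\,\tau^2\le\kappa r .
$$

The chain rule yields $\mathbb E\log p\le n\kappa r$. Since $-p\log p\le1/e$, we obtain $\mathbb E|\log p|\le n\kappa r+2/e$. $\square$

#### B. Proof of Eq. (9) and of the METTS bound

Define $\|O\|_{\rm s}=\|\rho^{1/4}O\rho^{1/4}\|_2$. By Cauchy–Schwarz, $\|O\|_{\rm s}^2\le\|O\|_\rho\|O^\dagger\|_\rho$. Applying Eq. (S4) to a centered $g$ and to $g^*$ gives $\|\hat g\|_{\rm s}^2\le\eta\,\mathbb E|g|^2$. Equation (S3) then implies

$$
\mathbb E|\langle O\rangle_\phi-{\rm Tr}\rho O|^2\le\eta\,\|O\|_{\rm s}^2 .\tag{S13}
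$$

For Hermitian $O$, we have $\|\rho^{1/4}O\|_4^4=\|O^2\|_{\rm s}^2\le{\rm Tr}\rho O^4$. Hölder's inequality and stationarity therefore give

$$
\|\Phi(t)\|_{\rm s}^2\le N^{-2}\,{\rm Tr}\rho\,\mathsf J^4 .
$$

It remains to bound this fourth moment. Let $\mathsf j_x$ be the sum of the terms of $\mathsf J$ that touch $x$. Then $\Delta_x(\mathsf J)\le\|\mathsf j_x\|\le C$, and Eq. (S10) gives $\|\mathsf J\|_\rho^2\le CN$. Next,

$$
\mathsf J^2-(\mathsf J-\mathsf j_x)^2=2\,\mathsf j_x\mathsf J+[\mathsf J,\mathsf j_x]-\mathsf j_x^2 ,
$$

and $\|[\mathsf J,\mathsf j_x]\|\le C$ by locality. Hence $\Delta_x(\mathsf J^2)^2\le CN$. A second use of Eq. (S10) gives ${\rm Tr}\rho\,\mathsf J^4\le CN^2$, and Eq. (S13) proves Eq. (9).

The METTS kernel has density $\langle\Pi(\phi')\rangle_\phi$ with respect to $\mu$, so it maps $g$ to $\langle\hat g\rangle_\phi$. By Eq. (S3), its quadratic form is $\|\hat g\|_{\rm s}^2$. For centered $g$, this lies between $0$ and $\eta\,\mathbb E|g|^2$. $\square$

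#### C. Proof of Eqs. (10) and (11)

Let $\rho_t=e^{-S[\lambda_t]}$ and $\sigma=U^\dagger\rho_tU$. For any value of $\lambda_t$, the LG average of the entropy production is the relative entropy $D(\rho\|\sigma)\ge0$ [1].

Let $\delta_a(t,x)=\langle c_a(t,x)\rangle_\phi-{\rm Tr}\rho\,c_a(t,x)$. Then, for each sample,

$$
\Sigma_\phi=D(\rho\|\sigma)+\sum_{x,a}\big[\lambda_t^a(x)\,\delta_a(t,x)-\lambda_0^a(x)\,\delta_a(0,x)\big].
$$

The profiles are bounded, and $\mathbb E|\delta_a|\le C\sqrt\eta$ by Eq. (8). This proves Eq. (10).

The operator in $G_F(z)$ is $\sigma^{-iz}\rho^{iz}$, so $\mathbb EG_F(z)={\rm Tr}\,\rho^{1+iz}\sigma^{-iz}$. Likewise, $\mathbb EG_B(z)={\rm Tr}\,\sigma^{1+iz}\rho^{-iz}$. Hence $\mathbb EG_F(z)=\mathbb EG_B(i-z)$.

For $z=u+i/2$ with $u$ real,

$$
\|\sigma^{-iz}\rho^{iz}\|_\rho=\|\sigma^{1/2-iu}\rho^{iu}\|_2=1 .
$$

By Eq. (3), the variance of $G_F(z)$ is at most $\eta$. The same calculation applies to $G_B(i-z)$, because ${\rm Im}(i-z)=\frac12$. The triangle inequality gives Eq. (11). $\square$

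#### D. Failure in an ordered phase

Consider the zero-field Ising ferromagnet on a two-dimensional torus. Let $\mathsf M=\sum_j\mathsf M_j$ be the total magnetization, split into cells. Set

$$
g=\sum_j(D_j+1)\langle\phi_j|\mathsf M_j|\phi_j\rangle .
$$

Equation (S1) gives $\hat g=\mathsf M$, so $\mathbb Eg=0$ by spin-flip symmetry. The terms with $j\ne k$ in $\mathbb Eg^2$ equal ${\rm Tr}\rho\,\mathsf M_j\mathsf M_k$. The diagonal terms are bounded by a constant $C_\ell$ that depends only on $\ell$. By Eq. (S4),

$$
\eta\ge\frac{{\rm Tr}\rho\,\mathsf M^2}{{\rm Tr}\rho\,\mathsf M^2+C_\ell N}.
$$

Below the critical temperature, ${\rm Tr}\rho\,\mathsf M^2$ grows as $N^2$. The right-hand side therefore tends to $1$. $\square$
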